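\documentclass[twocolumn,amssymb,amsmath,prb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\av}[1]{\overline{\langle #1 \rangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Loss of Memory and a Second Length Scale in the Aging Heisenberg Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous results on the aging of the three dimensional Heisenberg Edwards-Anderson spin glass under heat-bath dynamics. They hold at every temperature $T>0$, with no hypothesis on the nature of the ordered phase. The excess free energy density decays at least as fast as $(T\ln t)^{-1/2}$, and the autocorrelations of spins and chiralities decay to zero at every fixed waiting time, with an explicit bound. Weak ergodicity breaking therefore holds whenever there is a plateau. The system then never settles into a pure state, which decides an alternative left open by Newman and Stein. These results extend to Ising spins and to all dimensions $d\ge2$. For Heisenberg spins we also show that a four-point susceptibility grows at least linearly in time while the spins remain frozen. The associated length grows at least as $t^{1/3}$, so aging cannot be governed by a single length that grows logarithmically or with a dynamic exponent $z>3$.
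\end{abstract}

\maketitle

\section{Introduction}

A spin glass quenched to low temperature relaxes ever more slowly as it gets older. The usual description of this aging has two ingredients. The first is weak ergodicity breaking: spins stay frozen for a time that diverges with the age of the sample, yet every configuration is eventually forgotten~\cite{bouchaud,cuku}. The second is a single, slowly growing coherence length $\ell$, which controls the scaling of correlation functions~\cite{fh}. For magnets with nearly isotropic spins, the basic model in which to examine them is
\be
H=-\sum_{\langle i,j\rangle}J_{ij}\,{\bf S}_i\cdot{\bf S}_j ,
\label{ham}
\ee
with unit three-component vectors ${\bf S}_i$ on a cubic lattice and random couplings $J_{ij}$.

Berthier and Young~\cite{BY} simulated the aging of this model for $60^3$ spins and $10^5$ sweeps. Spins and chiralities both showed a plateau followed by an age-dependent decay. The length $\ell$ grew as $t^{1/z}$ with $z\approx5$ at $T=0.16$, and more slowly, in a way compatible with a logarithm, at low $T$. They attributed the interrupted aging of the spins seen by Kawamura~\cite{kawa} to the global rotation of a small sample, an effect also identified in Ref.~\onlinecite{matsu}. Later simulations reached larger equilibrated sizes and refined the critical parameters, without agreeing on whether spins and chiralities order together~\cite{huku,naka,fern,viet,ogawa}.

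A finite time window cannot show that an autocorrelation decaying like a power of a logarithm really tends to zero. The question has become more pressing since evidence of permanent memory was found in mean-field spin glasses~\cite{bernaschi,folena}. In finite dimensions the closest rigorous work we know is that of Newman and Stein~\cite{NS,NSreview}. They showed that an ordered Ising spin glass either never settles into a pure state, or settles into one of uncountably many, selected by its initial condition and thermal noise. The second possibility is a form of permanent memory, and their argument does not exclude it.

Here we examine both ingredients analytically. We prove that memory is always lost, with an explicit rate, and this eliminates the second possibility of Newman and Stein. We also prove that for Heisenberg spins a single slowly growing length is not enough. To our knowledge both results are new. No simulations are reported.

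Section~\ref{model} defines the model and collects the tools. The theorems are stated and proved in Sec.~\ref{aging}. Their consequences for dynamic scaling are drawn in Sec.~\ref{scaling}, and Sec.~\ref{conclusion} summarizes what is and is not established.

\section{Model and technical details}
\label{model}

We consider Eq.~(\ref{ham}) on a periodic lattice $\Lambda$ of $N=L^d$ sites, with $L\ge3$ and independent standard Gaussian couplings. The case of interest is $d=3$ with three-component spins. Sections~\ref{free} to \ref{settle} apply to any $d\ge2$ and any number of components, including Ising spins. We set $\beta=1/T$.

The dynamics is the heat-bath algorithm in continuous time. Each site has a Poisson clock of rate one. When the clock rings, the spin is redrawn from the Boltzmann distribution in its local field, using a fresh random number. One unit of time corresponds to one sweep. In a quench, the spins at time zero are independent and uniform. The initial spins, ring times and random numbers form the \emph{history}. Brackets denote the average over histories at fixed couplings, and an overline the average over couplings.

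Following Refs.~\onlinecite{BY,kawa}, the chirality is $\chi_i^\mu={\bf S}_{i+{\bf e}_\mu}\cdot({\bf S}_i\times{\bf S}_{i-{\bf e}_\mu})$. If $A$ is a component of ${\bf S}_0$ or the chirality $\chi_0^\mu$, we write
\be
C_A(t+t_w,t_w)=\av{A(t+t_w)A(t_w)} .
\ee
In both cases $|A|\le1$, and $A$ is odd under the inversion of all spins. The spin autocorrelation $C$ is the sum of $C_A$ over the components of ${\bf S}_0$.

We address three questions.

(1) {\it Loss of memory.} Does $C_A$ tend to zero as $t\to\infty$ at fixed $t_w$, and how fast?

(2) {\it Local equilibrium.} What does the plateau measure, and does a finite region eventually remain in one pure state?

(3) {\it Length scales.} Can one slowly growing length govern all correlation functions?

Two tools are needed. The first is the finite speed of propagation. Let $|j|$ be the maximum norm. Let $A^{(r)}(t)$ be the value of $A$ when the dynamics is run in the cube $|j|\le r$ only, with the same history and with free or frozen boundary conditions. Tracing a discrepancy backward in time leads from one of at most three sites to the surface of the cube. This requires a nearest-neighbor walk of $r$ sites whose clocks ring in succession. Hence, for all couplings,
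\be
{\rm Prob}[A(t)\ne A^{(r)}(t)]\le3\,\frac{(2dt)^r}{r!}\le 3\cdot2^{-r}
\label{cone}
\ee
when $r\ge4edt$. The same argument applies to any local observable. It defines the dynamics of the infinite system and shows that local averages at fixed times converge as $L\to\infty$.

The second tool is the relative entropy $D(\nu\|\nu')=\nu[\ln(d\nu/d\nu')]$. We use its convexity, its chain rule, and the inequalities
\begin{align}
\nu(g)&\le D(\nu\|\nu')+\ln\nu'(e^g),\label{var}\\
|\nu(g)-\nu'(g)|^2&\le2D(\nu\|\nu')\quad\text{if }|g|\le1 .\label{pinsker}
\end{align}
We also write $\Ent_\sigma\varphi=\sigma(\varphi\ln\varphi)-\sigma(\varphi)\ln\sigma(\varphi)$. For a product measure $\sigma=\bigotimes_a\sigma_a$ this is subadditive~\cite{CMT},
\be
\Ent_\sigma\varphi\le\sum_a\sigma(\Ent_{\sigma_a}\varphi).
\label{sub}
\ee

Finally, $\lambda$ is the uniform measure on configurations and $\rho$ the Gibbs measure on $\Lambda$. The operator $\rho_i$ averages over ${\bf S}_i$ in its local field. Marginals on a set of sites $G$ are written $\nu_G$. We set $h_i=\sum_j|J_{ij}|$ and $h(G)=\sum_{i\in G}h_i$, so that $\overline{h_i}\le(\overline{h_i^2})^{1/2}\le2d$. The density of a freshly drawn spin at site $i$, relative to the uniform measure, lies between $e^{-2\beta h_i}$ and $e^{2\beta h_i}$.

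\section{Aging dynamics}
\label{aging}

\subsection{Free energy density}
\label{free}

If $\nu_t$ is the law of the spins at time $t$, its free energy exceeds the equilibrium value by $TD(\nu_t\|\rho)$. That this excess is asymptotically subextensive goes back, for pure lattice systems, to Holley~\cite{holley}, and underlies the link between statics and dynamics in Ref.~\onlinecite{FMPP}. We need a rate that is uniform in the initial state and allows continuous spins and unbounded couplings.

\begin{theorem}
\label{thfree}
Let $\nu_0$ have a bounded density relative to $\lambda$. It may depend on the couplings and on further random variables, which are then included in the overline. Put $s=\overline{D(\nu_0\|\lambda)}/N$. For $t>1$ and $L\ge(T\ln t)^{1/(d-1)}$,
\be
\frac{\overline{D(\nu_t\|\rho)}}{N}\le\frac{c_d\,\beta}{(T\ln t)^{1/(d-1)}}+\frac{2s+4d\beta}{\sqrt t},
\label{Dbound}
\ee
where $c_d=40d^2(16d)^{1/(d-1)}$.
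\end{theorem}

The idea is to cut the lattice into boxes small enough to equilibrate in time $t$, and to pay for the walls between them. Conditioning on a grid was used for critical relaxation by Hu~\cite{hu}, following Ref.~\onlinecite{JLQY}. The estimate for one box is an entropy version of the standard surface bound on relaxation times~\cite{martinelli}, obtained by the perturbation argument of Refs.~\onlinecite{HS87,CMT}.

{\it Proof. Step 1: dissipation.} Let $\varphi=d\nu_t/d\rho$ and $D_t=D(\nu_t\|\rho)$. By detailed balance, $\partial_t\varphi=\sum_i(\rho_i\varphi-\varphi)$. For $t>0$ the density is bounded and bounded away from zero, so we may differentiate $D_t$. Jensen's inequality $\rho_i\ln\varphi\le\ln\rho_i\varphi$ gives
\be
-\dot D_t=\sum_i\rho[(\varphi-\rho_i\varphi)\ln\varphi]\ge\sum_i\rho(\Ent_{\rho_i}\varphi).
\label{diss}
\ee

{\it Step 2: one box.} For a measure $\sigma$ on finitely many spins, with single-site conditional measures $\sigma_i$, let $K(\sigma)$ be the best constant in
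\be
\Ent_\sigma\varphi\le K(\sigma)\sum_i\sigma(\Ent_{\sigma_i}\varphi).
\ee
A single spin in any field has $K=1$. By Eq.~(\ref{sub}), the constant of a product is at most the largest constant of its factors. Moreover,
\be
a\le d\sigma/d\sigma'\le b\ \Longrightarrow\ K(\sigma)\le(b/a)K(\sigma').
\label{pert}
\ee
Indeed, $\Ent_\sigma\varphi$ is the infimum of $\sigma[\varphi\ln(\varphi/c)-\varphi+c]$ over constants $c>0$. The quantity $\sigma(\Ent_{\sigma_i}\varphi)$ is the infimum of the same expression over positive functions $c$ that do not depend on ${\bf S}_i$. The integrand is nonnegative, and Eq.~(\ref{pert}) follows.

Let $B$ be a box inside a cube of side $R=2^k$. Split the cube into $2^d$ equal subcubes and remove the bonds of $B$ that join them. This changes the Gibbs measure by a density with $b/a\le\exp(2\beta\sum|J_e|)$, where the sum runs over the removed bonds, and leaves a product measure. Repeat inside each subcube, down to single sites. For any boundary condition we obtain
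\be
K\le\exp\Big(2\beta\max_{x\in B}\sum_{e\in E_x}|J_e|\Big),
\ee
where $E_x$ consists of the bonds removed when the $k$ nested cubes containing $x$ are split. Their number is at most
\be
\sum_{j=1}^kd\,2^{j(d-1)}\le n\equiv2dR^{d-1}.
\ee
Call $B$ \emph{good} if $\sum_{e\in E_x}|J_e|\le2n$ for all $x$. A good box has $K\le K_R\equiv e^{4\beta n}$. A sum of at most $n$ terms $|J_e|$ is the maximum of at most $2^n$ centered Gaussians of variance at most $n$. Therefore
\be
{\rm Prob}[B\text{ not good}]\le R^d\,2^ne^{-2n}\le R^de^{-n}\le R^{-2}.
\ee

{\it Step 3: the walls.} Let $R\le L$, and give the sites coordinates in $\{0,\dots,L-1\}$. Remove those with some coordinate divisible by $R$. There are at most $2dN/R$ of them, and the remainder consists of mutually non-adjacent boxes. Let $G$ be the union of the removed sites and of the boxes that are not good. Using the Cauchy-Schwarz inequality for the latter,
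\be
\overline{h(G)}\le(4d^2+2d)N/R\le5d^2N/R .
\label{hG}
\ee
Given the spins in $G$, the measure $\rho$ is a product over good boxes. The chain rule, Step 2 and Eq.~(\ref{diss}) give
\be
D_t\le D(\nu_{t,G}\|\rho_G)-K_R\dot D_t .
\label{split}
\ee
Changing the spins in $G$ changes $H$ by at most $2h(G)$. Hence $d\rho_G/d\lambda_G\ge e^{-2\beta h(G)}$, and for any $\nu$,
\be
D(\nu_G\|\rho_G)\le D(\nu_G\|\lambda_G)+2\beta h(G).
\label{compare}
\ee

We next show that, with $D^0=D(\nu_0\|\lambda)$,
\be
D(\nu_{t,G}\|\lambda_G)\le e^{-t}D^0+2\beta h(G).
\label{wall}
\ee
By convexity we may fix the ring times and average over them afterward. Let $U$ be the set of sites of $G$ that have not rung. List these first, and then the other sites of $G$ in the order of their last ring. Given its predecessors, a spin of the second group has density at most $e^{2\beta h_i}$. The chain rule thus bounds the relative entropy by $D(\nu_{0,U}\|\lambda_U)+2\beta h(G)$.

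Now write $D^0=\sum_id_i$ by the chain rule in a fixed order of $\Lambda$. Conditioning on fewer spins lowers each term, by convexity, so $D(\nu_{0,U}\|\lambda_U)\le\sum_{i\in U}d_i$. Since $d_i\ge0$ and $i\in U$ with probability at most $e^{-t}$, Eq.~(\ref{wall}) follows.

{\it Step 4: choice of scale.} Insert Eqs.~(\ref{compare}) and (\ref{wall}) in Eq.~(\ref{split}) and integrate from $0$ to $t$. The function $D_t$ is nonincreasing, and its initial value is at most $D^0+2\beta h(\Lambda)$ by Eq.~(\ref{compare}). We obtain
\be
D_t\le4\beta h(G)+\frac{2K_R}{t}\,[D^0+\beta h(\Lambda)].
\ee
Take for $R$ the largest power of two with $16d\beta R^{d-1}\le\ln t$. Then $K_R\le\sqrt t$ and $1/R\le2(16d/T\ln t)^{1/(d-1)}$. Averaging and using Eq.~(\ref{hG}) gives Eq.~(\ref{Dbound}). If there is no such $R$, take $G=\Lambda$ and replace $K_R$ by $1$. $\square$

For a quench $s=0$, so in three dimensions the excess free energy per spin satisfies
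\be
0\le f(t)-f_{\rm eq}\le\frac{c_3}{\sqrt{T\ln t}}+\frac{12}{\sqrt t}.
\label{f3}
\ee
The variable $T\ln t$ of activated dynamics appears here without being assumed.

The theorem also controls the thermoremanent magnetization $M(t)$ per spin, measured a time $t$ after a field along $z$ is switched off. Inverting a spin together with its couplings preserves the disorder distribution, so $\overline{\rho(e^{\theta\sum_iS_i^z})}\le(\cosh\theta)^N\le e^{N\theta^2/2}$. Equation~(\ref{var}), optimized over $\theta$, then gives $M(t)^2\le2\overline{D_t}/N$. For a finite field, $s$ is bounded uniformly in the time spent in the field, by the argument for Eq.~(\ref{wall}). Thus $|M(t)|\le{\rm const}\times(\ln t)^{-1/4}$ in $d=3$.

\subsection{Two-time autocorrelation functions}
\label{twotime}

We now return to the quench and take $L\to\infty$. Let $\epsilon(t)$ be the right side of Eq.~(\ref{Dbound}) with $s=4d\beta+1$.

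\begin{theorem}
\label{thmem}
Let $X$ be a function of the couplings and of the history up to time $t_w$ in the cube $|j|\le r$. Suppose that $|X|\le1$ and that $\langle X\rangle=0$ for all couplings. For any local observable $A$ with $|A|\le1$, and $t>1$,
\be
\big|\av{X\,A(t+t_w)}\big|\le\sqrt{2(2r+1)^d\,\epsilon(t)} .
\label{mem}
\ee
In particular, for a spin component or a chirality, $t\ge16$ and all $t_w\ge0$,
\be
|C_A(t+t_w,t_w)|\le c\,\frac{(t_w+\ln\ln t)^{d/2}}{(\ln t)^{1/(2d-2)}},
\label{memC}
\ee
where $c$ depends only on $T$ and $d$.
\end{theorem}

The mechanism is that a permanent overlap with the past would store an extensive amount of information, and so cost an extensive free energy. A related surface bound on the information contained in equilibrium states is due to Read~\cite{read}.

{\it Proof.} Work on a large periodic lattice with $L$ a multiple of $2r+1$, and set $V=(2r+1)^d$. Let $X_i$ and $A_i$ be the translates of $X$ and $A$. At time $t_w$, record at each site a bit $Y_i=\pm1$ with conditional mean $X_i$, using independent coins. Then $\langle X_iA_i(t+t_w)\rangle=\langle Y_iA_i(t+t_w)\rangle$.

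Fix the couplings, and let $p$ be the law of $Y$. The lattice splits into $V$ sublattices of spacing $2r+1$. On each of them the $Y_i$ are independent fair signs. H\"older's inequality, used as in Ref.~\onlinecite{janson}, gives
\be
p\big(e^{\theta\sum_ia_iY_i}\big)\le e^{NV\theta^2/2}\quad\text{if all }|a_i|\le1 .
\label{holder}
\ee

Let $\nu_t^y$ be the law of the spins at time $t+t_w$ given $Y=y$. It evolves by the heat-bath dynamics, because $Y$ involves only the earlier history. The ordering argument of Step 3 shows that $\nu_{t_w}$ has density at most $e^{2\beta h(\Lambda)}$. Since $\nu_0^y\le\nu_{t_w}/p(y)$,
\be
\sum_yp(y)D(\nu_0^y\|\lambda)\le2\beta h(\Lambda)+N\ln2 .
\ee
Theorem~\ref{thfree} therefore applies with $s\le4d\beta+1$, and
\be
\overline{\sum_yp(y)D(\nu_t^y\|\rho)}\le N\epsilon(t).
\ee
The sum under the overline is the relative entropy of the joint law of $Y$ and ${\bf S}(t+t_w)$ with respect to $p\otimes\rho$. Apply Eq.~(\ref{var}) to these two measures with $g=\theta\sum_iY_iA_i$, and use Eq.~(\ref{holder}) for each spin configuration. After the disorder average all sites are equivalent, so
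\be
\theta\,\av{X\,A(t+t_w)}\le\epsilon(t)+V\theta^2/2
\ee
for every real $\theta$. Optimizing and letting $L\to\infty$ proves Eq.~(\ref{mem}).

For the autocorrelation take $X=A^{(r)}(t_w)$ with free boundary conditions. Its mean vanishes by inversion symmetry. By Eq.~(\ref{cone}), replacing $A(t_w)$ by $X$ changes $C_A$ by at most $6\cdot2^{-r}$ if $r\ge4edt_w$. The choice $r=\lceil4edt_w+\ln\ln t\rceil$ gives Eq.~(\ref{memC}). $\square$

The geometry enters through the vanishing fraction of sites in the walls. Random graphs and fully connected models admit no such decomposition, so there is no conflict with Refs.~\onlinecite{bernaschi,folena}.

\subsection{The plateau}
\label{plateau}

The opposite order of limits gives the plateau observed in Ref.~\onlinecite{BY}. Its identification uses the classical arguments of Refs.~\onlinecite{holley,HS76}, which we include in the form needed here.

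\begin{proposition}
\label{prop}
Every sequence $t_w\to\infty$ has a subsequence along which the joint law of couplings and spins converges. In the limit, the spins are distributed according to a Gibbs state $\gamma_J$ for almost all couplings $J$. If $\gamma_J=\int w_J(d\alpha)\,\gamma^\alpha$ is its decomposition into pure states, then along the subsequence
\be
\lim_{t\to\infty}\lim_{t_w\to\infty}C_A=q_A\equiv\overline{\int w_J(d\alpha)\,\gamma^\alpha(A)^2}.
\label{qA}
\ee
\end{proposition}

{\it Proof.} The spin space is compact and the law of the couplings is fixed, so a convergent subsequence exists. Let $g$ be a continuous local function of couplings and spins with $|g|\le1$, and put $b(t)=\overline{\nu_t(g-\rho_ig)}$. The term $\rho(\Ent_{\rho_i}\varphi)$ in Eq.~(\ref{diss}) equals $D(\nu_t\|\nu_t\rho_i)$. Equation~(\ref{pinsker}) and translation invariance give
\be
\int_0^\infty b(t)^2dt\le\frac2N\,\overline{D(\lambda\|\rho)}\le8d\beta ,
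\ee
and the final bound persists as $L\to\infty$. The function $b$ is Lipschitz, since only finitely many clocks can change $g-\rho_ig$. Hence $b(t)\to0$, and $\gamma_J$ is invariant under every $\rho_i$. For strictly positive conditional densities this is equivalent to being a Gibbs state~\cite{georgii}.

Let $P_t$ be the evolution operator. By Eq.~(\ref{cone}), $P_tA$ is a continuous function of couplings and spins. Therefore $C_A\to\overline{\gamma_J(A\,P_tA)}$ at fixed $t$.

In $L^2(\gamma_J)$ the $\rho_i$ are orthogonal projections. The dynamics in a finite cube $B$ is $P_t^B=\exp[-t\sum_{i\in B}(1-\rho_i)]$, and the spectral theorem gives
\be
\|(1-\rho_i)P_t^BA\|^2\le\sup_{x\ge0}xe^{-2tx}\le1/t
\ee
for $i\in B$. Also, $P_t^B$ preserves the conditional expectation on the tail $\sigma$-field ${\cal T}$. Both properties pass to $P_t$ by Eq.~(\ref{cone}).

Any weak limit of $P_tA$ as $t\to\infty$ is thus invariant under every $\rho_i$. Since conditional densities are positive, it does not depend on any finite set of spins. It is therefore tail measurable and equals $\gamma_J(A|{\cal T})$. Conditioning on ${\cal T}$ is the decomposition into pure states~\cite{georgii}, so dominated convergence gives Eq.~(\ref{qA}). $\square$

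Combining this with Theorem~\ref{thmem}, we have, at every $T>0$ and separately for spins and chiralities,
\be
\lim_{t\to\infty}\lim_{t_w\to\infty}C_A=q_A,\qquad
\lim_{t_w\to\infty}\lim_{t\to\infty}C_A=0 .
\label{web}
\ee
Whenever $q_A>0$, this is weak ergodicity breaking. The decay time is then finite at every age, and it diverges along the sequence of ages.

\subsection{The system does not settle}
\label{settle}

Newman and Stein~\cite{NS} consider the law $\nu_{t,\tau}$ of the spins at time $t$, conditioned on the couplings and on the history up to time $t-\tau$. The system \emph{settles} if, for some deterministic $\tau(t)$, this law converges almost surely to a pure state, which may depend on the history. Otherwise there is \emph{local non-equilibration}. They proved local non-equilibration when there are countably many pure states, all ordered. The restriction on the number of states can now be removed.

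\begin{corollary}
\label{cor}
If $\nu_{t,\tau(t)}$ converges in probability on continuous local observables, its limit depends only on the couplings. If $q_A>0$ along some sequence of waiting times, for a spin component or a chirality, there is local non-equilibration.
\end{corollary}

{\it Proof.} For a bounded local observable $O$, put $\Delta_t=\nu_{t,\tau(t)}(O)-\langle O(t)\rangle$. Let $X$ be a bounded function of the couplings and history in a finite space-time region. Then $\av{X\Delta_t}=\av{X'O(t)}$, where $X'$ is the conditional mean of $X-\langle X\rangle$ given the couplings and the history up to $t-\tau(t)$.

The variable $X'$ is bounded, has $\langle X'\rangle=0$, and depends only on the same region as $X$. By Eq.~(\ref{mem}), $\av{X\Delta_t}\to0$. Such $X$ are dense, so $\Delta_t\to0$ weakly in $L^2$.

If $\nu_{t,\tau(t)}(O)\to O_\infty$ in probability, then $\Delta_t\to O_\infty-\langle O_\infty\rangle$ in $L^2$. Hence $O_\infty=\langle O_\infty\rangle$, which is the first claim. The limit state is then also the limit of the fully averaged law. It equals $\gamma_J$ for every sequence, and it is invariant under inversion. If it were pure, Eq.~(\ref{qA}) would give $q_A=0$. $\square$

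In an ordered phase, then, a finite region keeps changing its state, whether the droplet picture or a many-state picture is correct.

\subsection{Four-point correlation functions}
\label{four}

We now specialize to Heisenberg spins in $d=3$. The vector
\be
{\bf W}_i={\bf S}_i(t_w)\times{\bf S}_i(t+t_w)
\ee
measures how spin $i$ has turned between the two times. Its correlator and the corresponding susceptibility are
\be
G_\perp(r)=\av{{\bf W}_0\cdot{\bf W}_r},\qquad\chi_\perp=\sum_rG_\perp(r).
\ee
Unlike the two-replica correlator $C_4$ from which $\ell$ is extracted in Ref.~\onlinecite{BY}, these involve one copy of the system at two times.

\begin{theorem}
\label{throt}
For all $T>0$, $t_w\ge0$ and $t>0$, and for $3\le L\le\infty$,
\be
\chi_\perp\ge\frac{T^2t}{8}\Big(|C(t+t_w,t_w)|-\frac1t\Big)_+^2 ,
\label{rot}
\ee
where $x_+=\max(x,0)$.
\end{theorem}

The proof adapts Mermin's classical Bogoliubov argument~\cite{mermin} to trajectories, with a rotation that grows in time. It is an inequality of Cram\'er-Rao type, like those of Ref.~\onlinecite{DS}. A different Cauchy-Schwarz bound on four-point susceptibilities appears in Ref.~\onlinecite{science}.

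{\it Proof.} Take $L$ finite and measure time from $t_w$. Fix the couplings, the spins at $t_w$, and the later rings. Let the $k$th ring occur at site $i_k$ and time $u_k\le t$, and produce the new spin $\boldsymbol\xi_k$. The joint density of these spins is
\be
{\cal P}=\prod_k\frac{e^{\beta\boldsymbol\xi_k\cdot{\bf H}_k}}{Z(|{\bf H}_k|)},\qquad
{\bf H}_k=\sum_jJ_{i_kj}{\bf S}_j(u_k^-).
\ee
Rotate each $\boldsymbol\xi_k$ about $\hat{\bf z}$ by the angle $\kappa u_k$, and denote $\partial_\kappa$ at $\kappa=0$ by a prime. The uniform measure is invariant, so any smooth $F$ satisfies
\be
\langle F'\rangle=-\langle F\,\Sigma\rangle,\qquad\Sigma=(\ln{\cal P})' .
\label{ibp}
\ee

Let $a_{jk}$ be the time elapsed at $u_k$ since site $j$ last rang, or since $t_w$ if it has not rung. The $k$th factor of ${\cal P}$ is invariant under a common rotation of all its spins. We may therefore hold $\boldsymbol\xi_k$ fixed in it and rotate each neighbor $j$ by $-\kappa a_{jk}$. This gives $\Sigma=\sum_k\Sigma_k$ with
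\be
\Sigma_k=-\beta(\boldsymbol\xi_k-{\bf m}_k)\cdot\sum_jJ_{i_kj}\,a_{jk}\,\hat{\bf z}\times{\bf S}_j(u_k^-),
\ee
where ${\bf m}_k$ is the mean of $\boldsymbol\xi_k$ given the earlier spins. The $\Sigma_k$ have zero conditional mean and are thus orthogonal.

The conditional covariance of $\boldsymbol\xi_k$ has eigenvalues $d{\cal L}/dx$ and ${\cal L}(x)/x$, where $x=\beta|{\bf H}_k|$ and
\be
{\cal L}(x)=\coth x-\frac1x=\sum_{l\ge1}\frac{2x}{x^2+l^2\pi^2}.
\ee
The series shows that both are at most $1/3$. Hence $\langle\Sigma_k^2\rangle\le(\beta^2/3)(\sum_j|J_{i_kj}|a_{jk})^2$.

Now average over everything that was fixed. Each site rings at rate one. At a given time, the $a_{jk}$ of its six neighbors are independent of each other and of its own clock, with mean at most $1$ and second moment at most $2$. Since $(\overline{|J|})^2=2/\pi$,
\be
\av{\Sigma^2}\le\frac{\beta^2Nt}{3}\Big(12+\frac{60}{\pi}\Big)\le\frac{32}{3}\beta^2Nt .
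\label{fisher}
\ee

Choose $F=\sum_i\hat{\bf z}\cdot{\bf W}_i$. By isotropy, $\av{F^2}=N\chi_\perp/3$. If $v_i$ is the time of the last ring at site $i$, or zero if there is none, then
\be
F'=\sum_iv_i\sum_{a=x,y}S_i^a(t_w)S_i^a(t+t_w).
\ee
Isotropy also holds at fixed ring times, and $\langle t-v_i\rangle\le1$. Therefore
\be
\big|\av{F'}\big|\ge\tfrac23N\,(t|C|-1).
\label{signal}
\ee
The Cauchy-Schwarz inequality applied to Eq.~(\ref{ibp}), with Eqs.~(\ref{fisher}) and (\ref{signal}), gives Eq.~(\ref{rot}).

It remains to let $L\to\infty$. For large $|r|$, replace ${\bf W}_0$ and ${\bf W}_r$ by their values computed in two disjoint cubes with free boundaries. At fixed couplings these are independent and have zero mean. By Eq.~(\ref{cone}), $G_\perp(r)$ is then exponentially small in $|r|$, uniformly in $L$, so $\chi_\perp$ converges. $\square$

\section{Consequences for dynamic scaling}
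\label{scaling}

\subsection{Length scales}

Let $\ell_\perp$ be the smallest integer such that the cube $|r|\le\ell_\perp$ contributes at least half of $\chi_\perp$. Since $|G_\perp|\le1$, Theorem~\ref{throt} implies
\be
(2\ell_\perp+1)^3\ge\frac{T^2C^2\,t}{64}\quad\text{whenever }t|C|\ge2 .
\label{length}
\ee
In both $t/t_w$ scaling and the logarithmic scalings of Ref.~\onlinecite{BY}, $C(2t_w,t_w)$ stays bounded away from zero in the ordered phase. In any such phase, Eq.~(\ref{length}) at $t=t_w$ gives
\be
\ell_\perp\ge{\rm const}\times t_w^{1/3}.
\ee
Thus, if the coherence length is activated, $\ell\sim(T\ln t_w)^{1/\psi}$, there must be a second and much larger length.

The theorem also constrains critical dynamics. Scaling with a single length means $G_\perp\simeq C^2g(r/\ell)$ at $t=t_w$, with $g$ integrable, and so $\chi_\perp\le{\rm const}\times C^2\ell^3$. Suppose this holds, and that $t_wC(2t_w,t_w)\to\infty$. The latter is true for the critical form $C\sim t_w^{-(1+\eta)/2z}$ with the exponents $\eta\approx0.1$ and $z\approx5$ of Ref.~\onlinecite{BY}. The factors $C^2$ cancel in Eq.~(\ref{rot}), leaving $\ell^3\ge{\rm const}\times t_w$, that is,
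\be
z\le3 .
\ee
An asymptotic value $z\approx5$ is therefore incompatible with single-length scaling.

This does not invalidate the fits of $C$ and $C_4$ in Ref.~\onlinecite{BY}. It shows that a length with the growth law found there cannot govern all correlations. A natural interpretation, which we do not prove, is that $\ell_\perp$ is the range of overdamped spin waves~\cite{HSas} on a frozen background, and that it grows diffusively in the ordered phase. The correlator $G_\perp$ can be computed from the same configurations as $C$, so this can be tested.

\subsection{Finite size effects}

In a finite sample $\chi_\perp\le N$, and Theorem~\ref{throt} becomes
\be
|C(t+t_w,t_w)|\le\frac1t+\sqrt{\frac{8N}{T^2t}}\quad\text{for all }t_w .
\label{finite}
\ee
The decay time of the spins therefore cannot grow beyond a time of order $L^3/T^2$, however old and however well ordered the sample is. The argument gives no such bound for the chirality, which is unchanged by rotations.

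This proves that the mechanism invoked in Refs.~\onlinecite{BY,matsu} is always present. Interrupted aging of the spins in a finite sample is not in itself evidence for spin-chirality decoupling. The prefactor in Eq.~(\ref{finite}) is not sharp: for $L=16$ and $T=0.05$ it gives a time of order $10^7$, well beyond the times at which the effect was observed.

\subsection{Autocorrelation functions}

In the infinite system, let $t_\delta(t_w)$ be the time after which $|C_A|$ stays below $\delta$. For $d=3$ and $t_w\ge1$, Eq.~(\ref{memC}) gives
\be
\ln t_\delta(t_w)\le c(\delta,T)\,t_w^6 .
\ee
This excludes any asymptotic scaling form that leaves a nonzero correlation at $t=\infty$. One example is a plateau multiplied by a function of the variable $[(t+t_w)^{1-\mu}-t_w^{1-\mu}]/(1-\mu)$ with $\mu>1$, since that variable remains bounded. This confirms the view taken in Ref.~\onlinecite{BY} that such fits are only effective. The bound allows both $t/t_w$ and logarithmic scaling, and does not choose between them.

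\section{Summary and conclusion}
\label{conclusion}

For the three dimensional Heisenberg spin glass with heat-bath dynamics, we have proved the following at every $T>0$.
\begin{enumerate}
\item The excess free energy density after a quench decays at least as fast as $(T\ln t)^{-1/2}$, see Eq.~(\ref{f3}).
\item Spin and chiral autocorrelations tend to zero at every fixed age, at least as fast as $(\ln t)^{-1/4}$ up to a power of $\ln\ln t$, see Eq.~(\ref{memC}).
\item A nonzero plateau implies weak ergodicity breaking and local non-equilibration, whatever the number of pure states, see Eq.~(\ref{web}) and Corollary~\ref{cor}.
\item Frozen spins imply correlated rotations over a length growing at least as $t^{1/3}$, see Eq.~(\ref{length}). Scaling with a single length requires $z\le3$.
\end{enumerate}
The first three statements also hold for Ising spins and, with the exponents given above, in every dimension $d\ge2$.

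We have not proved that the plateau is nonzero. The existence of a spin glass phase at $T>0$ in three dimensions still rests on numerical and experimental evidence, and our results do not decide whether spins and chiralities order at the same temperature. The constants in Theorems~\ref{thfree} and \ref{thmem} are large, so these are statements about long times and do not constrain existing data. We do not expect their exponents to be optimal. Theorem~\ref{throt} has a small explicit constant and holds at all times and sizes, which makes $G_\perp$ a natural quantity to measure in future simulations.

\end{document}
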